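\documentclass[11pt]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\title[Elementwise invariant vectors: a short proof]{A Short Proof of the Existence of Elementwise Invariant Vectors in Representations of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Amrutha P, Prasad and Velmurugan S found all pairs $(\lambda,\mu)$ for which a permutation of cycle type $\mu$ fixes no non-zero vector of the Specht module $V_\lambda$.
We give a short proof of their theorem that needs no computer calculation.
Swanson's theorem on long cycles, which their proof assumes, is obtained along the way by writing down an invariant vector.
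\end{abstract}
\maketitle

\section{Introduction}
For partitions $\lambda$ and $\mu$ of $n$, write $V_\lambda$ for the complex irreducible representation of $S_n$ indexed by $\lambda$, and $w_\mu$ for an element of $S_n$ whose cycle lengths are the parts of $\mu$.
Call the pair $(\lambda,\mu)$ \emph{good} if $w_\mu$ fixes a non-zero vector of $V_\lambda$, and \emph{bad} otherwise.
The following classification is due to Amrutha P, Amritanshu Prasad and Velmurugan S~\cite{APV}.

\begin{main}
A pair $(\lambda,\mu)$ of partitions of $n$ is bad if and only if it appears in this list:
\begin{enumerate}
\item $\lambda=(1^n)$, with $w_\mu$ an odd permutation;
\item $\lambda=(n-1,1)$ and $\mu=(n)$, with $n\geq 2$;
\item $\lambda=(2,1^{n-2})$ and $\mu=(n)$, with $n\geq 3$ odd;
\item $\lambda=(2^2,1^{n-4})$ and $\mu=(n-2,2)$, with $n\geq 5$ odd;
\item $\lambda=(2,2)$ and $\mu=(3,1)$;
\item $\lambda=(2^3)$ and $\mu=(3,2,1)$;
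\item $\lambda=(2^4)$ and $\mu=(5,3)$;
\item $\lambda=(4,4)$ and $\mu=(5,3)$;
\item $\lambda=(2^5)$ and $\mu=(5,3,2)$.
\end{enumerate}
\end{main}

The case of a single cycle was conjectured by Sheila Sundaram~\cite[Remark~4.8]{Sun1} and settled by Joshua Swanson~\cite{Swa}; see also~\cite{YS}.

\begin{theorem}\label{theorem:swanson}
The pair $(\lambda,(n))$ is bad precisely when it falls under item 1, 2 or 3.
\end{theorem}

Swanson's argument rests on character estimates and a computer check.
Velmurugan S~\cite{Vel} later gave another proof, by way of wreath products.
In~\cite{APV} the Main Theorem is deduced from Theorem~\ref{theorem:swanson} by modifying Littlewood--Richardson tableaux in several dozen configurations, with a computer calculation for $n\leq 10$.
Alexey Staroletov~\cite{Sta} has since determined all the eigenvalues of $w_\mu$ on $V_\lambda$.
His result contains the Main Theorem, and it too takes the case of a single cycle as known.

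The proof below shortens both stages.
For a single cycle and any $\lambda$ that is not a hook, we sum the rotations of one polytabloid and exhibit a coefficient in which nothing cancels (Lemma~\ref{lemma:cycle}).
To our knowledge this construction is new.
Hooks are exterior powers, and are treated for all $\mu$ at once (Lemma~\ref{lemma:hook}).
These two lemmas prove Theorem~\ref{theorem:swanson}.

For several cycles we restrict to a Young subgroup, as was done in~\cite{APV} and earlier by Sundaram~\cite{Sun2}.
The observation that replaces the work with individual tableaux is that two shapes listed with the same $\mu$ never differ by moving just one cell.
On the other hand, by a result of Christian Gutschwager~\cite{Gut} (see~\cite[Lemma~5.1]{BB}), a skew character always has two constituents that do differ in this way, unless its diagram is a Young diagram or a rotated one.
So in a bad pair, removing any good shape from $\lambda$ must leave a diagram of this special kind, and few $\lambda$ behave like that.
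Gutschwager's result refines the irreducibility criterion of Bessenrodt and Kleshchev~\cite[Lemma~4.4]{BK}.
That criterion, and the removal of a shortest non-trivial cycle, also appear in~\cite{Sta}.

We include a proof of Gutschwager's result (Lemma~\ref{lemma:skew}), so that only textbook facts are quoted.

\section{Proof of the Main Theorem}
We start with a model for $V_\lambda$.
Let $M^\lambda$ be the vector space whose basis is the set of words in which each letter $i$ occurs $\lambda_i$ times, with $S_n$ permuting the positions.
A \emph{block} is a rearrangement $B$ of the word $12\cdots c$, for some $c\geq 1$, and $\sgn B$ is its sign as a permutation.
If $d_1,\dots,d_r$ are the column lengths of $\lambda$ in any order, put
\begin{equation}\label{eq:polytabloid}
e=\sum (\sgn B_1)\cdots(\sgn B_r)\; B_1B_2\cdots B_r\in M^\lambda,
\end{equation}
where each $B_j$ runs over the blocks of length $d_j$.
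This is the polytabloid of a tableau whose columns are filled with intervals of consecutive integers.
It therefore lies in the Specht module $V_\lambda\subset M^\lambda$ \cite[Section~2.3]{Sag}.

\begin{lemma}\label{lemma:cycle}
If $\lambda\vdash n$ is not a hook, then $(\lambda,(n))$ is good.
\end{lemma}
\begin{proof}
In a block of length $c\geq 2$, let $*$ stand for the string $34\cdots c$, which is empty if $c=2$.
Take the block $2{*}1$ for the first column of $\lambda$, then the block $1$ for each column of length one, and then the block $1{*}2$ for each remaining column.
There is at least one block of the last kind, since $\lambda$ is not a hook.
Together they form a word
\[
u=(2{*}1)\,(1)\cdots(1)\,(1{*}2)\cdots(1{*}2).
\]
For instance, $\lambda=(4,3,2)$ gives $u=(231)(1)(132)(12)$.

We claim that when $u$ is written around a circle, this is the only way to cut it into blocks.
There must be a cut between any two adjacent equal letters.
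These cuts separate the arc $2{*}1$, the single letters $1$, and the arc $1{*}2\cdots 1{*}2$.
Every block contains exactly one $1$ and at most one $2$.
Hence the first arc cannot be cut further.
The last arc has as many $2$'s as $1$'s, so each of its blocks contains one of each.
Its $i$th block thus contains its $i$th $1$ and its $i$th $2$, which proves the claim.

Define $e$ by \eqref{eq:polytabloid}, with the block lengths in the order in which they occur in $u$.
Then $u$ has coefficient $\varepsilon=\pm1$ in $e$.
By the claim, any rotation of $u$ that occurs in $e$ is made of the same blocks as $u$, so it also has coefficient $\varepsilon$.
Let $w$ be the $n$-cycle that rotates words by one position.
The vector
\[
e+we+\dots+w^{n-1}e\in V_\lambda
\]
is fixed by $w$, and the coefficient of $u$ in it is a positive multiple of $\varepsilon$.
\end{proof}

\begin{lemma}\label{lemma:hook}
If $\lambda$ is a hook, then $(\lambda,\mu)$ is bad precisely when it falls under item 1, 2 or 3.
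\end{lemma}
\begin{proof}
Let $\lambda=(n-k,1^k)$.
The trivial and sign representations are clear, so assume $1\leq k\leq n-2$.
We have $V_\lambda\cong\bigwedge^kV_{(n-1,1)}$ \cite[Exercise~4.6]{FH}.
So the pair is good if and only if some $k$ of the $n-1$ eigenvalues of $w_\mu$ on $V_{(n-1,1)}$ have product $1$.

Suppose that $\mu$ has at least two parts, so that $1$ is among these eigenvalues.
Put each eigenvalue $1$ in a group by itself, and group the others in pairs $z,z^{-1}$, leaving out at most one $-1$.
The groups have product $1$, they cover at least $n-2$ eigenvalues, and at least one has size one.
So some union of groups has size $k$.

Suppose that $\mu=(n)$.
The eigenvalues are $\zeta^a$ for $1\leq a\leq n-1$, where $\zeta$ is a primitive $n$th root of unity.
For $k=1$ the pair is therefore bad.
For $k=n-2$ the products are $(-1)^{n-1}\zeta^{-a}$, so the pair is bad exactly when $n$ is odd.
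For $2\leq k\leq n-3$, the sums of $k$ distinct exponents fill an interval of $k(n-1-k)+1\geq n$ consecutive integers, and one of these is divisible by $n$.
\end{proof}

Next let $n=p+q$.
By \cite[Sections~I.5, I.7 and I.9]{Mac},
\begin{equation}\label{eq:restriction}
\Res^{S_n}_{S_p\times S_q}V_\lambda\cong\bigoplus_{\alpha\vdash p,\ \beta\vdash q}(V_\alpha\otimes V_\beta)^{\oplus c^\lambda_{\alpha\beta}},
\qquad
s_{\lambda/\beta}=\sum_{\alpha\vdash p} c^\lambda_{\alpha\beta}s_\alpha .
\end{equation}
Here $c^\lambda_{\alpha\beta}=0$ unless $\beta\subset\lambda$.
In that case it counts the semistandard tableaux of shape $\lambda/\beta$ and weight $\alpha$ whose rows, read from right to left starting at the top, form a lattice word.
We call $\alpha$ a \emph{constituent} of $\lambda/\beta$ if $c^\lambda_{\alpha\beta}>0$.
Turning a skew diagram through $180^\circ$ does not change its Schur function, as one sees by turning the tableaux and reversing a finite alphabet.

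\begin{definition}[Aligned diagram]
A skew diagram is \emph{aligned} if its non-empty columns all begin in the same row or all end in the same row.
\end{definition}
Up to translation and a half-turn, an aligned diagram is the Young diagram of a partition $\alpha$, and then $\alpha$ is its only constituent.

\begin{lemma}[Gutschwager]\label{lemma:skew}
A skew diagram that is not aligned has two distinct constituents that differ by moving one cell.
\end{lemma}
\begin{proof}
Let the $j$th non-empty column from the left occupy rows $t_j,\dots,b_j$, and let $c_j$ be its length.
Both $t_j$ and $b_j$ are weakly decreasing in $j$.
There are indices $j<k$ with $t_j>t_k$ and $b_j>b_k$, for example the first and the last.
Choose such indices with $k-j$ least.
After a half-turn if necessary, we may assume that $c_j\geq c_k$.

Fill each column with $1,2,\dots$ from the top, to get a semistandard tableau $T$.
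Form $T'$ by adding $1$ to every entry of column $j$ that is at least $c_k$.
To see that $T'$ is semistandard, we need only look at the right neighbours of the altered entries.
If $t_{j+1}<t_j$, these neighbours were strictly larger in $T$.
If $t_{j+1}=t_j$, then $j+1<k$, and minimality gives $b_{j+1}=b_k$.
Hence $c_{j+1}<c_k$, and the altered entries have no right neighbours.

A tableau has a lattice reading word if, for every $i\geq1$, its entries $i+1$ can be matched with distinct entries $i$ in higher rows.
In $T$, match each entry greater than $1$ with the entry directly above it.
Do the same in $T'$, except for the entry $c_k+1$ of column $j$.
Match that one with the bottom entry $c_k$ of column $k$, which is otherwise unused and is higher because $t_k<t_j$.
So the weights of $T$ and $T'$ are both constituents.
The second arises from the first by moving a cell from row $c_k$ to row $c_j+1$.
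\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use induction on $n$.
By Lemmas~\ref{lemma:cycle} and~\ref{lemma:hook}, we may assume that $\lambda\supset(2,2)$ and that $\mu$ has at least two parts.
Let $q$ be the smallest part of $\mu$, and let $\nu\vdash p$ consist of the other parts.
Thus $q\leq n/2\leq p$, and we may take $w_\mu=(w_\nu,w_{(q)})\in S_p\times S_q$.

We first show that items 4--9 are bad.
In each of them $q$ is coprime to the parts of $\nu$, so a vector fixed by $w_\mu$ is fixed by both $w_\nu$ and $w_{(q)}$.
For $q\leq3$, the partitions $\beta$ with $(\beta,(q))$ good are $(1)$, $(2)$, $(3)$ and $(1^3)$.
In each item only one such $\beta\vdash q$ fits inside $\lambda$.
The diagram $\lambda/\beta$ is aligned, and its constituent $\alpha$ forms a bad pair with $\nu$:
\[
\begin{array}{c|cccc|c}
\text{item}&\lambda&\beta&\alpha&\nu&\text{item for }(\alpha,\nu)\\ \hline
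4&(2^2,1^{n-4})&(2)&(2,1^{n-4})&(n-2)&3\\
5&(2,2)&(1)&(2,1)&(3)&3\\
6&(2^3)&(1)&(2,2,1)&(3,2)&4\\
7&(2^4)&(1^3)&(2,1^3)&(5)&3\\
8&(4,4)&(3)&(4,1)&(5)&2\\
9&(2^5)&(2)&(2^4)&(5,3)&7
\end{array}
\]
By \eqref{eq:restriction}, $(\lambda,\mu)$ is bad.

Conversely, suppose that $(\lambda,\mu)$ is bad, and let $\lambda$ have $r$ columns and $\ell$ rows.
We make two observations.

\medskip
\noindent\textbf{(A)} \emph{If $\beta\subset\lambda$ and $(\beta,(q))$ is good, then $\lambda/\beta$ is aligned, and its constituent $\alpha$ is listed with $\nu$.}

\smallskip
Indeed, by \eqref{eq:restriction} every constituent of $\lambda/\beta$ forms a bad pair with $\nu$, and so is listed with $\nu$ by induction.
Two different shapes listed with the same cycle type have numbers of rows that differ by at least two.
These numbers are $2$ and at least $4$ for a single cycle, $p$ and $p-2$ for the cycle type of item 4, and $\{6,3\}$, $\{4,2\}$, $\{10,5\}$ for $(3,2,1)$, $(5,3)$, $(5,3,2)$.
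Lemma~\ref{lemma:skew} now gives (A).

\medskip
\noindent\textbf{(B)} \emph{If $r>q$, or if $\ell>q\geq3$, then $\lambda$ is a rectangle.}

\smallskip
If $r>q$, take $\beta=(q)$.
If $\ell>q\geq 3$, take $\beta=(1^q)$ for odd $q$ and $\beta=(2,1^{q-2})$ for even $q$.
By Lemma~\ref{lemma:hook}, $(\beta,(q))$ is good.
Since $\lambda\supset(2,2)$, columns $1$ and $r$ of $\lambda/\beta$ are non-empty, and they begin in different rows.
By (A) they end in the same row, which gives (B).

\medskip
Below, $\alpha$ is always the partition that (A) supplies for the chosen $\beta$.
Note also that if $w_\mu$ is even, then $(\lambda',\mu)$ is bad as well, because $V_{\lambda'}\cong V_\lambda\otimes\sgn$ for the conjugate partition $\lambda'$.

\subsubsection*{Case 1: $q\geq4$}
By (B), either $\lambda$ is a rectangle or $r,\ell\leq q$.
Either way, $r,\ell\leq n/2\leq p$.
Choose any $\beta\vdash q$ with $(2,2)\subset\beta\subset\lambda$; then $(\beta,(q))$ is good by Lemma~\ref{lemma:cycle}.
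The first two rows of $\lambda/\beta$ have at most $p-2$ cells each, and any later row has at most $n/3\leq 2p/3<p-1$.
The same holds for columns.
But all parts of $\nu$ are at least $4$, so $(\alpha,\nu)$ falls under item 1, 2 or 3, and $\alpha$ has a row or column with at least $p-1$ cells.
This is a contradiction.

\subsubsection*{Case 2: $q\leq3$ and $r\geq3$}
Take $\beta=(q)$.

Suppose that $\lambda$ is a rectangle, so that $\alpha=(r^{\ell-1},r-q)\neq(4,4)$.
The only other listed shape with three or more columns is $(p-1,1)$, with $\nu=(p)$.
Hence $\ell=2$ and $r=q+1$, so $(\lambda,\mu)$ is item 8 or $((3,3),(4,2))$.

Suppose that $\lambda$ is not a rectangle.
By (B), $r=q=3$ and $\ell\leq3$.
Then $6\leq n\leq 8$, so $\ell=3$ and $\nu=(p)$.
Thus $\alpha=(\lambda_2,\lambda_3)$ equals $(p-1,1)$, and $(\lambda,\mu)$ is $((3,3,1),(4,3))$ or $((3,2,1),(3,3))$.

The three unlisted pairs just found are good:
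\begin{itemize}
\item The diagrams $(2^3)/(2)$ and $(3,3,1)/(1^3)$ have constituent $(2,2)$.
So $((2^3),(4,2))$ and $((3,3,1),(4,3))$ are good, by \eqref{eq:restriction} and Lemma~\ref{lemma:cycle}.
Since $w_{(4,2)}$ is even, $((3,3),(4,2))$ is good too.
\item The restriction of $V_{(3,2,1)}$ to $S_3\times S_3$ contains $V_{(2,1)}\otimes V_{(2,1)}$, and the two eigenvalues of a $3$-cycle on $V_{(2,1)}$ have product $1$.
So $((3,2,1),(3,3))$ is good.
\end{itemize}
Only item 8 remains.

\subsubsection*{Case 3: $q\in\{1,3\}$ and $r=2$}
Here $\lambda=(2^\ell)$.
This follows from (B) unless $q=3$ and $\ell\leq 3$, when it follows from $n\geq6$.
Take $\beta=(1^q)$, so that $\alpha=(2^{\ell-q},1^q)$.
As $\alpha$ is listed, $\ell-q\leq2$.
If $\ell=q$, then $\nu=(q)$ and $w_\nu$ is even, so $(\alpha,\nu)$ is not listed.
If $\ell=q+1$, then $\nu=(q+2)$, and we get items 5 and 7.
If $\ell=q+2$, then $\nu=(q+2,2)$; this forces $q=1$, and we get item 6.

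\subsubsection*{Case 4: $q=r=2$}
Take $\beta=(2)$, so that $\alpha=(\lambda_2,\lambda_3,\dots)$ and $\alpha_1=2$.
The shape $(2)$ is not listed, so $\ell\geq3$.
If $w_\mu$ were even, then $(\lambda',\mu)$ would be a bad pair belonging to Case~2 with $q=2$, and there is none.
Hence $w_\mu$ is odd and $w_\nu$ is even.
Since $\nu$ has no part $1$, the pair $(\alpha,\nu)$ falls under item 3 or item 7.
Accordingly $(\lambda,\mu)$ falls under item 4 or item 9.
\end{proof}

\end{document}
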